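# Terminal edges of multi-time Markov renewal chains: decoupling under a first moment, and the sharp $t^{1/4}$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kordalis and Trevezas found the joint weak limit of the transitions by which a Markov-additive path leaves a fixed number of large rectangles. They assume scalar renewal convergence, convergence of the state marginal, a Brownian functional limit and nondegenerate Gaussian contrasts. We show that scalar renewal convergence alone determines the joint asymptotic law of the crossing transitions, in total variation and at arbitrary large thresholds. We then solve their problem on growing families of rectangles in the regenerative, finite-variance case. Their Gaussian model is valid uniformly over families of $K$ critical horizons of size $t$ if and only if $K=o(t^{1/4})$. With third moments and $K\ge2$, the worst-case error has exact order $\min(1,Kt^{-1/4})$.

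## 1. Setting and previous results

We use the setting of [KT, §6], with $\mathbb N=\{0,1,\dots\}$. Let $(J_n,S_n)$ be a Markov-additive process with standard Borel state space $\mathsf X$, natural filtration $(\mathcal F_n)$, $S_0=0$, and increments $X_n\in\mathbb N^d$:
$$\mathbb P(J_{n+1}\in dy,\ X_{n+1}=v\mid\mathcal F_n)=Q_v(J_n,dy).$$
The kernel $P=\sum_vQ_v$ has an invariant probability $\pi$, and $\mu=\mathbb E_\pi X_1\in(0,\infty)^d$. Every coordinate of $S_n$ diverges almost surely from every state. The initial law $\alpha$ is arbitrary. We write $\|\cdot\|$ for the total variation norm and $d_{TV}=\frac12\|\cdot\|$.

An *edge* is a triple $(J_{n-1},J_n,X_n)$. For a coordinate $r$ and a level $k\in\mathbb N$, the passage time and its *mark* are
$$T=T_r(k)=\min\{n:S_{n,r}>k\},\qquad V_r(k)=(J_{T-1},J_T,X_T,\ k-S_{T-1,r},\ S_{T,r}-k).$$
Put $T_r(-1)=0$. The equilibrium mark law is
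$$\nu_r(dx,dy,v,a,o)=\mu_r^{-1}\pi(dx)Q_v(x,dy)\mathbf 1\{0\le a<v_r,\ o=v_r-a\}.$$
The scalar renewal hypothesis of [KT] is:

**(R)** For every $x$ and $r$, $\|\mathcal L_x(V_r(k))-\nu_r\|\to0$ as $k\to\infty$.

The sequence $(V_r(k))_k$ is Markov for the filtration $(\mathcal F_{T_r(k)})_k$. Its kernel $\mathsf K_r$ satisfies
$$\mathsf K_r^L((x,y,v,a,o),\cdot)=\mathcal L_y(V_r(L-o))\qquad(L\ge o),$$
and (R) makes $\nu_r$ invariant. Let $(U_r(k))_{k\in\mathbb Z}$, $r\le d$, be stationary versions of these chains, independent of each other and of the path.

A *horizon* $k\in\mathbb N^d$ has exit time $T(k)=\min_rT_r(k_r)$ and count $N(k)=T(k)-1$. Its *selector* $W(k)$ is the least minimizing $r$, and its terminal mark is $V_{W(k)}(k_{W(k)})$. The *record* $\mathcal R$ of horizons $k^1,\dots,k^K$ consists of their selectors $\mathbf W$, their terminal marks, and the partition of $\{1,\dots,K\}$ by equality of exit times.

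**Previous results.** The strongest result I know on this joint law is [KT, Theorem 6.2]. Besides (R), it assumes:

- total variation convergence $\alpha P^n\to\pi$;
- a Brownian functional limit for $S_n$;
- nondegenerate limiting contrasts $G_r/\mu_r-G_q/\mu_q$.

It gives a weak limit for a fixed family $k^a=\lfloor t\lambda+\sqrt t\,h^a\rfloor$. One Gaussian vector determines the selectors, and distinct selected thresholds carry independent equilibrium marks. Corollary 6.5 there allows fixed integer offsets. Sections 8.2 and 8.3 of [KT] ask for an approximation for growing families that preserves the partition, and for error estimates.

Earlier, Fuh and Lai [FL] proved, for one boundary, asymptotic independence of the overshoot and the transverse Gaussian fluctuation. Jacobovic and Kella [JK] proved asymptotic independence across coordinates for i.i.d. nonarithmetic cycles with finite means. They require the passage times to differ at first order, which excludes competing constraints.

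## 2. New results

### 2.1 Scalar renewal convergence suffices

Call coordinates $r,q$ **locked** if, for some measurable $g:\mathsf X\to\mathbb Z$,
$$X_{1,q}-X_{1,r}=g(J_1)-g(J_0)\qquad\mathbb P_\pi\text{-a.s.}\tag{1}$$
This is an equivalence relation. For a one-state process it means that the two coordinates are identical.

**Theorem 1.** Assume (R). If $r,q$ are not locked, then $|T_r(k)-T_q(l)|\to\infty$ in probability as $\min(k,l)\to\infty$. If they are locked, then $\mu_r=\mu_q$ and $(T_r(k)-T_q(k))_k$ is tight.

For finite nonempty sets $A_r\subset\mathbb N$, let $\mathbf T,\mathbf V,\mathbf U$ be the arrays of the variables $T_r(k),V_r(k),U_r(k)$ with $r\le d$ and $k\in A_r$. Write $\mathbf V_r,\mathbf U_r$ for their rows. When the sets depend on $t$, call functions $\phi_t$ with values in $[0,1]$ **insensitive** if, for every $D$,
$$\mathbb E\max_{u\text{ integer},\,|u|\le D}|\phi_t(\mathbf T+u)-\phi_t(\mathbf T)|\to0 .$$

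**Theorem 2.** Assume (R). Let the sets $A_r=A_r(t)$ have bounded size, with $\min A_r\to\infty$. Let $\Phi_t=\xi\,\phi_t(\mathbf T)$, where $\phi_t$ is insensitive and $\xi$ is a fixed $[0,1]$-valued measurable function of the path.

(a) If no two coordinates are locked, then
$$\sup_{0\le f\le1}\big|\mathbb E[\Phi_tf(\mathbf V)]-\mathbb E[\Phi_t]\,\mathbb E[f(\mathbf U)]\big|\to0 .$$

(b) In general,
$$\sup_{0\le f\le1}\big|\mathbb E[\Phi_tf(\mathbf V)]-\mathbb E[\Phi_tf(\mathbf U^\zeta)]\big|\to0 .$$
The array $\mathbf U^\zeta$, constructed in §4.2, is read from independent stationary paths, one for each locked class, at random integer offsets $\zeta$. Both arrays may also include the order of the passages within each class.

Given horizons $k^1,\dots,k^K$, take $A_r=\{k^a_r:a\le K\}$. Let $\Psi(\mathbf w,\mathbf u)$ be the record with selectors $w_a$ and marks $u_{w_a}(k^a_{w_a})$. In it, two horizons share an edge when they select the same coordinate and the overshoot at the lower selected level exceeds the difference of the two levels. Then
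$$\mathcal R=\Psi(\mathbf W,\mathbf V)\quad\text{unless two entries of $\mathbf T$ from different coordinates coincide.}\tag{2}$$

**Corollary 3.** (a) Assume (R) and that no two coordinates are locked. For each $K$,
$$\lim_{b\to\infty}\ \sup_{k^1,\dots,k^K\in\{b,b+1,\dots\}^d}d_{TV}\big(\mathcal R,\Psi(\mathbf W,\mathbf U)\big)=0 .$$

(b) Let $\lambda\in(0,\infty)^d$ and $\rho=\min_r\lambda_r/\mu_r$, and let $I$ be the set of minimizers. Assume (R) for $r\in I$. Suppose that $b_t\to\infty$, $b_t=o(t)$ and
$$G_t:=(S_{\lfloor t\rho\rfloor,I}-t\rho\mu_I)/b_t\Rightarrow G,$$
where $G_r/\mu_r-G_q/\mu_q$ has no atoms for distinct $r,q\in I$. Let $k^a=t\lambda+b_th^a+o(b_t)$ for $a\le K$. Put
$$\Xi_{t,a}=\frac{N(k^a)-t\rho}{b_t},\qquad \Xi_a=\min_{r\in I}\frac{h^a_r-G_r}{\mu_r},$$
and let $W_a^*$ be the minimizer. Take $G$ independent of $\mathbf U$. Then, for bounded continuous $F$,
$$\sup_{0\le f\le1}\big|\mathbb E[F(G_t,\Xi_t)f(\mathcal R)]-\mathbb E[F(G,\Xi)f(\Psi(\mathbf W^*,\mathbf U))]\big|\to0 .$$
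Moreover, $(S_{N(k^a),I}-N(k^a)\mu_I)/b_t-G_t\to0$ in probability.

Part (b) contains Theorem 6.2 and Corollary 6.5 of [KT]. Indeed, the values of $U_r$ at distant levels are asymptotically independent, and the $o(b_t)$ term gives local uniformity in $h^a$. Only a one-time limit for $S_n$ is needed, and it may be non-Gaussian. For example, (b) covers i.i.d. increments with independent span-one coordinates whose tails are asymptotic to $cx^{-p}$, $1<p<2$.

### 2.2 Rates and growing families

Here $d\ge2$, and we use the regenerative setting of [KT, Propositions 6.6 and B.4].

**(A)** There is a set $\mathfrak a$, visited infinitely often from every state, on which the kernels $Q_v(x,\cdot)$ do not depend on $x$. Let $H_0<H_1<\cdots$ be the visit times, $Z_j=S_{H_j}$ and $Y=Z_1-Z_0$. We assume that:

- $\ell=\mathbb E(H_1-H_0)<\infty$ and $\mathbb E|Y|^2<\infty$;
- the support of each $Y_r$ has greatest common divisor one;
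- $\mathbb P(Y_r\ne Y_q)>0$ for $r\ne q$.

The atom $\mathfrak a$ may come from splitting, since the results pass to the original chain by projection. The increments of $Z_j$ are i.i.d. By [KT, Proposition 6.6], (A) implies (R) and $m:=\mathbb EY=\ell\mu$. Every contrast $Y_r/\mu_r-Y_q/\mu_q$ is centered and nondegenerate, because two proportional span-one variables in $\mathbb N$ are equal.

**Theorem 4.** Assume (A) and start in $\mathfrak a$. There is a constant $C$ such that, whenever $|A_r|\le K$ and $\min A_r\ge b\ge1$ for all $r$,
$$d_{TV}(\mathbf V,\mathbf U)\le CK^2b^{-1/2}.$$
There is a process satisfying (A) for which the order $\min(1,K^2b^{-1/2})$ is attained.

Let $w(y)$ be the least $r$ minimizing $y_r/\mu_r$. Note that $w(y+s\mu)=w(y)$ for real $s$. Take $G\sim N(0,\ell^{-1}\operatorname{Cov}Y)$, independent of $\mathbf U$, and put $W_a^*=w(k^a-\sqrt t\,G)$. This is the Gaussian selection rule of [KT] in the direction $\mu$, where all coordinates compete. Fix $B>0$ and define
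$$\Delta(t,K)=\sup\Big\{d_{TV}\big(\mathcal R,\Psi(\mathbf W^*,\mathbf U)\big):\ |k^a-t\mu|_\infty\le B\sqrt t\text{ for all }a\le K\Big\}.$$

**Theorem 5.** Assume (A). There are $c,C,t_0>0$ and $\varepsilon_t\to0$ such that, for all $t\ge t_0$ and $K\ge2$,
$$c\min(1,Kt^{-1/4})\le\Delta(t,K)\le CKt^{-1/4}+\varepsilon_t .$$
In particular, $\Delta(t,K_t)\to0$ if and only if $K_t=o(t^{1/4})$. If also $\mathbb E|Y|^3+\mathbb E|Z_0|<\infty$, then
$$\Delta(t,K)\asymp\min(1,Kt^{-1/4}).$$

No spacing condition is imposed on the horizons, and the lower bound holds for every process satisfying (A). Theorems 4 and 5 do use (A); no rate is claimed under (R) alone.

## 3. Separation of passage times

By (R) and dominated convergence,
$$\gamma_r(L):=\lim_{k\to\infty}\mathbb E\|\mathsf K_r^L(V_r(k),\cdot)-\nu_r\|=\int\nu_r(du)\|\mathsf K_r^L(u,\cdot)-\nu_r\|\xrightarrow[L\to\infty]{}0 .\tag{3}$$
The joint law of $V_r(k)$ and all later edges also converges in total variation. Hence, for fixed $L$,
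$$T_r(k+L)-T_r(k),\quad S_{T_r(k+L)}-S_{T_r(k)},\quad S_{T_r(k)+L}-S_{T_r(k)-1}\quad\text{are tight in }k.\tag{4}$$

**Lemma 3.1.** Let $F:\mathsf X\times\mathbb Z\to\mathbb Z$ be measurable, with $F(J_0,j)=F(J_1,j-X_{1,r})$ $\mathbb P_\pi$-a.s. for every $j$. Then $F(x,j)$ equals one constant for all $j$ and $\pi$-almost all $x$.

*Proof.* Iterate the identity up to time $T_r(n+j)$, where $n+j\ge0$. For almost every $x$ this gives $F(x,j)=f_n(V_r(n+j))$ $\mathbb P_x$-a.s., where $f_n(x',y,v,a,o)=F(y,-n-o)$. By (R), $\nu_r\{f_n=F(x,j)\}\to1$ as $n\to\infty$. Since $f_n$ depends on neither $x$ nor $j$, the values $F(x,j)$ agree. ∎

Taking $F$ independent of $j$ shows that the stationary chain is ergodic.

**Lemma 3.2.** For each $\varepsilon>0$ there are $n_1,C$ such that $\mathbb Ef(J_n)\le C\pi(f)+\varepsilon$ for all $n\ge n_1$ and all measurable $0\le f\le1$.

*Proof.* The arrival-state marginal $\nu_r^+$ of $\nu_r$ is absolutely continuous with respect to $\pi P=\pi$. By (R), choose $k$ so that the $\pi$-singular part of the law of $J_{T_r(k)}$ has mass below $\varepsilon/3$. Choose $n_1$ with $\mathbb P(T_r(k)>n_1)<\varepsilon/3$.

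The kernel $P$ preserves absolute continuity. Decomposing according to the value of $T_r(k)$ shows that the singular part of $\alpha P^{n_1}$ has mass below $2\varepsilon/3$. Truncating the density of the other part proves the claim for $n=n_1$. For larger $n$, apply it to $P^{n-n_1}f$. ∎

The next lemma is related to Schmidt's tightness criterion for coboundaries [S] and to Bradley's work on dissipation of partial sums [B]. We prove it directly.

**Lemma 3.3.** If $r,q$ are not locked, then $\sup_l\mathbb P(S_{T_r(k),q}=l)\to0$ as $k\to\infty$.

*Proof.* For $l\in\mathbb Z$ put $p_k(x,l)=\mathbb P_x(S_{T_r(k),q}=l)$ if $k\ge0$, and $p_k(x,l)=\mathbf 1\{l=0\}$ if $k<0$. For $k\ge0$,
$$p_k(J_0,\cdot)=\mathbb E\big[p_{k-X_{1,r}}(J_1,\cdot-X_{1,q})\mid J_0\big].$$
Write $|\cdot|_2$ for the norm of $\ell^2(\mathbb Z)$. Orthogonality and stationarity give
$$\begin{aligned}d_k&:=\mathbb E_\pi\big|p_{k-X_{1,r}}(J_1,\cdot-X_{1,q})-p_k(J_0,\cdot)\big|_2^2\\&=\mathbb E_\pi\big[|p_{k-X_{1,r}}(J_1,\cdot)|_2^2-|p_k(J_1,\cdot)|_2^2\big].\end{aligned}$$
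The squared norms in the last line lie in $[0,1]$. Summing over $k$ and telescoping gives $\sum_{k\ge0}d_k\le\mu_r$. Thus $d_k\to0$.

Suppose that $\int p_{k_i}(x,l_i)\pi(dx)\ge\varepsilon>0$ along a sequence $k_i\to\infty$. Pass to a subsequence on which $p_{k_i+j}(\cdot,l_i+l)$ converges weakly in $L^2(\pi)$, to $h(\cdot,j,l)$, for every $(j,l)\in\mathbb Z^2$. Then $h\ge0$, $\sum_lh(x,j,l)\le1$ almost everywhere, and $h(\cdot,0,0)$ has positive integral.

For each $v$, the maps $f\mapsto f(J_0)\mathbf 1\{X_1=v\}$ and $f\mapsto f(J_1)\mathbf 1\{X_1=v\}$ are bounded linear maps from $L^2(\pi)$ to $L^2(\mathbb P_\pi)$, hence weakly continuous. Since $d_k\to0$,
$$h(J_0,j,l)=h(J_1,j-X_{1,r},l-X_{1,q})\qquad\mathbb P_\pi\text{-a.s.}$$

Apply Lemma 3.1 to $\mathbf 1\{h(x,j,\cdot)\not\equiv0\}$. It follows that $h(x,j,\cdot)$ is nonzero for almost every $x$. Being summable, it has a least maximizer $s(x,j)$, and
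$$s(J_0,j)=s(J_1,j-X_{1,r})+X_{1,q}.$$
By Lemma 3.1 again, $s(x,j+1)-s(x,j)$ is a constant integer $c$. With $g=-s(\cdot,0)$ we obtain
$$X_{1,q}-cX_{1,r}=g(J_1)-g(J_0).$$
An integrable difference of identically distributed variables has mean zero, by truncation. Hence $c=\mu_q/\mu_r>0$.

The function $(l+g(x))\bmod c$ satisfies the hypothesis of Lemma 3.1 for coordinate $q$. It is therefore constant, so $c=1$. This is (1), a contradiction. The lemma follows for the initial law $\pi$.

For a general initial law and $k\ge R$, Lemma 3.2 gives
$$\mathbb P(S_{T_r(k),q}=l)\le\mathbb P(|S_{n_1}|>R)+\varepsilon+C\sum_{z\in\mathbb N^d,\,|z|\le R}\mathbb P_\pi(S_{T_r(k-z_r),q}=l-z_q).$$
Take the supremum over $l$. Let $k\to\infty$, then $R\to\infty$, then $\varepsilon\to0$. ∎

**Proof of Theorem 1.** Let $T=T_r(k)$. If $T\le T_q(l)\le T+D$, then
$$|S_{T,q}-l|\le S_{T+D,q}-S_{T-1,q}.$$
The right side is tight by (4). If $r,q$ are not locked, Lemma 3.3 shows that this event has vanishing probability. Exchanging $r$ and $q$ proves the first assertion.

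Now assume (1). Taking means gives $\mu_r=\mu_q$. Apply Lemma 3.2 to the probability, as a function of the starting state, that some edge violates (1). This function vanishes $\pi$-almost everywhere, so almost surely only finitely many edges violate (1). Hence there is an integer random variable $\zeta$ with
$$S_{n,q}=S_{n,r}+g(J_n)+\zeta\quad\text{for all large }n.\tag{5}$$
At $n=T_q(k)-1$, both $S_{n,q}-k$ and $g(J_n)$ are functions of $V_q(k)$. Therefore
$$S_{T_q(k)-1,r}-k\quad\text{is tight in }k.\tag{6}$$
If its absolute value is at most $R\le k$, then $T_r(k-R-1)<T_q(k)\le T_r(k+R)$. Now use (4). ∎

## 4. Decoupling

The following lemma is a measure-valued form of the standard formula for a covariance in terms of martingale increments. All spaces are standard Borel.

**Lemma 4.1.** Let $\Lambda^0_j,\dots,\Lambda^d_j$ be martingales, for one filtration, whose values are subprobability measures. Put $\delta^r_j=\|\Lambda^r_{j+1}-\Lambda^r_j\|$. Then
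$$\Big\|\mathbb E\bigotimes_r\Lambda^r_n-\mathbb E\bigotimes_r\Lambda^r_0\Big\|\le\sum_{j<n}\sum_{r<q}\mathbb E[\delta^r_j\delta^q_j].$$

*Proof.* The increment of the product at step $j$ is
$$\sum_q\Big(\bigotimes_{r<q}\Lambda^r_{j+1}\Big)\otimes(\Lambda^q_{j+1}-\Lambda^q_j)\otimes\Big(\bigotimes_{r>q}\Lambda^r_j\Big).$$
In the $q$th term, replace $\Lambda^r_{j+1}$ by $\Lambda^r_j$ for all $r<q$. This changes the term by at most $\sum_{r<q}\delta^r_j\delta^q_j$ in norm. The new term has mean zero on product sets, and hence on all measurable sets. ∎

### 4.1 Proof of Theorem 2(a)

By approximation in $L^1$, assume that $\xi$ is $\mathcal F_{n_0}$-measurable for a fixed $n_0$. Put
$$\Lambda^r_n=\mathcal L(\mathbf V_r\mid\mathcal F_n)\quad(1\le r\le d),\qquad \Lambda^0_n=\mathbb E[\Phi_t\mid\mathcal F_n],$$
viewing $\Lambda^0_n$ as a measure on one point.

Fix $L$. The *$r$-windows* are the intervals $[T_r(k-L),T_r(k)]$ for $k\in A_r$. The *$r$-gaps* are the intervals $[T_r(k'),T_r(k-L)]$, where $k'<k$ are consecutive in $A_r\cup\{-1\}$ and $k'<k-L$, together with the ray $[T_r(\max A_r),\infty)$. For each $r$, the windows and gaps cover $[0,\infty)$.

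**Step 1: $\Lambda^r$ is nearly constant on each $r$-gap.** It is constant on the final ray. On a gap ending at $T_r(k-L)$, the marks at the levels of $A_r$ below $k$ are already known.

Let $R_n$ be the norm distance between the conditional law of $(V_r(l))_{l\in A_r,\,l\ge k}$ given $\mathcal F_n$ and the corresponding stationary law. The oscillation of $\Lambda^r$ on the gap is at most $2\max_{n\le T_r(k-L)}R_n$. The process $R_n$ is a submartingale bounded by $2$, and
$$R_{T_r(k-L)}\le\|\mathsf K_r^L(V_r(k-L),\cdot)-\nu_r\|.$$
Doob's inequality gives
$$\limsup_{t\to\infty}\mathbb E\max_{n\le T_r(k-L)}R_n^2\le8\gamma_r(L).$$

**Step 2: $\Lambda^0$ is nearly constant on each window.** Consider a window $[\sigma,\tau]=[T_r(k-L),T_r(k)]$. Fix $L'$ and let $\tau'=T_r(k+L')$. Delete the increments with indices in $(\sigma,\tau']$, and let $\widetilde{\mathbf T}$ be the passage times of the shortened sequence.

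If $T_q(l)\le\sigma$, this passage time is unchanged. Otherwise
$$\widetilde T_q(l)=T_q(l+S_{\tau',q}-S_{\sigma,q})-(\tau'-\sigma).$$
By (4) and monotonicity, $\widetilde{\mathbf T}-\mathbf T$ is tight. Insensitivity therefore gives $\mathbb E|\widetilde\Phi-\Phi_t|\to0$, where $\widetilde\Phi=\xi\mathbf 1\{\sigma\ge n_0\}\phi_t(\widetilde{\mathbf T})$.

The variable $\widetilde\Phi$ depends only on the path up to $\sigma$ and the increments after $\tau'$. By the strong Markov property, $\mathbb E[\widetilde\Phi\mid\mathcal F_{\tau'}]=H(J_{\tau'})$ for an $\mathcal F_\sigma$-measurable random function $H:\mathsf X\to[0,1]$. Hence
$$\big|\mathbb E[\widetilde\Phi\mid\mathcal F_\tau]-\nu_r^+(H)\big|\le\|\mathsf K_r^{L'}(V_r(k),\cdot)-\nu_r\|.$$
Since $\nu_r^+(H)$ is $\mathcal F_\sigma$-measurable,
$$\limsup_{t\to\infty}\mathbb E|\Lambda^0_\tau-\Lambda^0_\sigma|\le2\gamma_r(L').$$
Let $L'\to\infty$. By Doob's inequality, the oscillation of $\Lambda^0$ on $[\sigma,\tau]$ tends to zero in mean.

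**Step 3: conclusion.** Let $\Omega$ be the largest of the oscillations in Steps 1 and 2. By (3),
$$\lim_{L\to\infty}\limsup_{t\to\infty}\mathbb E\Omega=0.$$
Let $\mathcal O$ be the event that windows of two different coordinates meet. For fixed $L$, Theorem 1 and (4) give $\mathbb P(\mathcal O)\to0$.

List $0$ and all window endpoints in increasing order. This gives a bounded number of stopping times. Apply Lemma 4.1 to the martingales sampled at these times.

For each $r\ge1$, every step lies in an $r$-window or an $r$-gap. Outside $\mathcal O$, it lies in windows of at most one coordinate. If it lies in a window, then $\delta^0_j\le\Omega$. So at each step at most one of $\delta_j^0,\dots,\delta_j^d$ exceeds $\Omega$. The bound in Lemma 4.1 is therefore at most $C(\mathbb E\Omega+\mathbb P(\mathcal O))$, with $C$ independent of $L$ and $t$.

At the last stopping time, the expected product measure is $f\mapsto\mathbb E[\Phi_tf(\mathbf V)]$. At time $0$ it is within $o(1)$ of $\mathbb E[\Phi_t]\mathcal L(\mathbf U)$, by (R). Let $t\to\infty$ and then $L\to\infty$. ∎

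### 4.2 Locked classes: proof of Theorem 2(b)

Choose a representative $r$ in each locked class. For each $q$ in that class, take $g_q,\zeta_q$ from (1) and (5), with $g_r=0$ and $\zeta_r=0$.

Enlarge $V_r(j)$ to $E_r(j)$ by adding the ordered list of edges with indices in $(T_r(j-1),T_r(j)]$. These are the edges that depart from $r$-height $j$. The law of $E_r(j)$ given $\mathcal F_{T_r(j-1)}$ is a fixed kernel applied to $V_r(j-1)$. So $E_r$ is Markov for the same filtration and inherits (R) and (3). Take stationary two-sided versions $\bar E_r$, independent of each other and of the path.

Fix $z\in\mathbb Z^d$. To an edge $(x,y,v)$ in list $j$ of $\bar E_r$, assign the $q$-interval
$$[\,j+g_q(x)+z_q,\ \ j+g_q(x)+z_q+v_q\,).$$
Every stationary edge satisfies (1), because finite stretches of $\bar E_r$ are total variation limits of late stretches of $E_r$. The next edge departs from $y$ and lies in list $j+v_r$, so consecutive intervals abut.

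For the edge marked at $r$-level $j$, the left endpoint of its $q$-interval minus $j$ is stationary in $j$. The endpoints are thus unbounded in both directions, and the intervals tile $\mathbb Z$. Define $U_q^z(l)$ to be the edge whose $q$-interval contains $l$, with the corresponding age and overshoot. This defines $\mathbf U^z$, and $\mathbf U^\zeta$ is its value at $z=\zeta$.

On $\{\zeta=z\}$, (5) shows that the same rule recovers $V_q(l)$ from $E_r$ for large $l$. By (6), the relevant edge lies in a list $j$ with $|j-l|\le R$, outside an event whose limiting probability tends to zero as $R\to\infty$. The same holds for $\bar E_r$ by stationarity. The lists also give the order of these edges.

Apply the proof in §4.1 to the chains $E_r$ of the representatives, at all levels within $R$ of the given ones, with $\xi\mathbf 1\{\zeta=z\}$ in place of $\xi$. No two representatives are locked, and Step 2 holds for any bounded family $\mathbf T$ of passage times. Let $t\to\infty$ and then $R\to\infty$. Finally, sum over $z$ by dominated convergence. ∎

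### 4.3 Proof of Corollary 3

(a) Take any sequence of families whose coordinates all tend to infinity. By Theorem 1, each indicator $\mathbf 1\{\mathbf W=\mathbf w\}$ is insensitive, and the exception in (2) has vanishing probability. Apply Theorem 2(a) and sum over the $d^K$ values of $\mathbf w$.

(b) The preceding proofs apply to any subset of coordinates for which (R) holds. No pair in $I$ is locked. Otherwise (5) and Lemma 3.2 would make $S_{n,q}-S_{n,r}$ tight, forcing $G_r/\mu_r=G_q/\mu_q$.

The ergodic theorem and Lemma 3.2 give $S_n/n\to\mu$ in probability. So, with probability tending to one, no coordinate outside $I$ is crossed at any of the exits. The same two facts, applied to the path after time $\lfloor t\rho-Cb_t\rfloor$, give for every $C$
$$\max_{|n-t\rho|\le Cb_t}|S_{n,I}-n\mu_I-b_tG_t|=o_{\mathbb P}(b_t).$$
By monotonicity,
$$\frac{T_r(k_r^a)-t\rho}{b_t}=\frac{h^a_r-G_{t,r}}{\mu_r}+o_{\mathbb P}(1)\qquad(r\in I).$$
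These estimates prove the last assertion of (b). They also show that
$$\widehat G_{t,r}:=h^1_r-\mu_r(T_r(k_r^1)-t\rho)/b_t=G_{t,r}+o_{\mathbb P}(1).$$

We may assume $0\le F\le1$. Regard $\Xi$ and $\mathbf W^*$ as functions of $G$, and put $\psi(g)=F(g,\Xi(g))\mathbf 1\{\mathbf W^*(g)=\mathbf w\}$. Since the contrasts have no atoms, $\psi$ is almost surely continuous at $G$. Hence $\psi(\widehat G_t)$ is an insensitive function of $\mathbf T$, and its mean tends to $\mathbb E\psi(G)$. It differs from $F(G_t,\Xi_t)\mathbf 1\{\mathbf W=\mathbf w\}$ by $o(1)$ in $L^1$. Apply Theorem 2(a), use (2), and sum over $\mathbf w$. ∎

## 5. Quantitative decoupling

Assume (A) from now on. Unless stated otherwise the process starts in $\mathfrak a$, so $Z_0=0$. Put $\mathcal G_j=\mathcal F_{H_j}$. We use two classical results.

*Local limit theorem* [BR, §22]. Let $\mathbb L$ be the lattice generated by differences of support points of $Y$. Let $e\ge1$ be its rank, $|\mathbb L|$ its covolume, and $\varphi$ the $N(0,\operatorname{Cov}Y)$ density on its span. Uniformly over the coset of $\mathbb L$ carrying $Z_j$,
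$$j^{e/2}\,\mathbb P(Z_j=z)=|\mathbb L|\,\varphi\big((z-jm)/\sqrt j\big)+o(1).\tag{7}$$
The error is $O(j^{-1/2})$ if $\mathbb E|Y|^3<\infty$.

*Kolmogorov–Rogozin inequality* [P, Ch. III]. A sum of $p$ i.i.d. nondegenerate real variables lies in any given interval of length $R$ with probability at most $C(1+R)p^{-1/2}$.

Define
$$\beta(i)=\max_r\sup_{x\in\mathfrak a}\|\mathcal L_x(V_r(i))-\nu_r\|\quad(i\ge0),\qquad\beta(i)=2\quad(i<0).$$
This function is nonincreasing, because $\nu_r\mathsf K_r=\nu_r$.

**Lemma 5.1.** We have $\sum_{i\ge0}\beta(i)<\infty$. Consequently, for $i,y\in\mathbb N$,
$$\sum_{j\ge0}\beta(j-y)\le C(1+y),\qquad\beta(i-y)\le C\,\frac{1+y}{1+i}.\tag{8}$$

*Proof.* Let $u_r(i)=\sum_j\mathbb P(Z_{j,r}=i)$. We first use the generating-function method of [EFP]. By the span condition, $R(s)=\sum_i\mathbb P(Y_r>i)s^i$ has no zero in the closed unit disc. Also
$$\sum_{i\ge0}(u_r(i)-m_r^{-1})s^i=\frac1{m_rR(s)}\cdot\frac{m_r-R(s)}{1-s}.$$
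The first factor has absolutely summable coefficients by Wiener's lemma. The second does because $\mathbb EY_r^2<\infty$. Thus $\sum_{i\ge0}|u_r(i)-m_r^{-1}|<\infty$, and in particular $u_r$ is bounded.

Following [KT, Proposition 6.6], put $\varrho_l=\mathbb P_x(V_r(l)\in\cdot\,,\ Z_{1,r}\le l<Z_{2,r})$. This measure does not depend on $x\in\mathfrak a$, and $\sum_l(1+l)\|\varrho_l\|\le\mathbb EZ_{2,r}^2$. Decomposing according to the cycle containing the passage gives
$$\mathcal L_x(V_r(i))=\mathbb P_x(V_r(i)\in\cdot\,,\ Z_{1,r}>i)+\sum_{l\le i}u_r(i-l)\varrho_l .$$
Letting $i\to\infty$ gives $\nu_r=m_r^{-1}\sum_l\varrho_l$. The sum over $i$ of the distances to $\nu_r$, each maximized over $x\in\mathfrak a$, is therefore at most
$$m_r+\sum_l\|\varrho_l\|\Big(\frac l{m_r}+\sum_{i\ge0}|u_r(i)-m_r^{-1}|\Big)<\infty .$$
The first bound in (8) follows. Monotonicity gives $\beta(i)\le C/(1+i)$, and the second bound follows by treating $y\le i/2$ and $y>i/2$ separately. ∎

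Put $\omega_{r,k}(j)=\mathbf 1\{Z_{j,r}\le k\}\,\beta(k-Z_{j+1,r})$.

**Lemma 5.2.** For $r\ne q$ and $k,l\in\mathbb N$,
$$\sum_{j\ge0}\mathbb E[\omega_{r,k}(j)\,\omega_{q,l}(j)]\le C(1+k+l)^{-1/2}.$$
The same bound holds for the probability that $T_r(k)$ and $T_q(l)$ lie in the same cycle $(H_j,H_{j+1}]$.

*Proof.* In this proof, project all vectors to the coordinates $r,q$. We first check the Green function bound
$$\Gamma(z):=\sum_j\mathbb P(Z_j=z)\le C(1+|z|)^{-1/2}.\tag{9}$$
Let $e\in\{1,2\}$ be the rank for the projected walk, and put $x=|z|/|m|$. If $Z_j=z$, one half of the sum deviates from its mean by at least $|z-jm|/2\ge|m||j-x|/2$. Use Chebyshev's inequality for that half and (7) for the other. For $j\ge1$ this gives
$$\mathbb P(Z_j=z)\le Cj^{-e/2}\min\{1,\ j|j-x|^{-2}\}.$$
If $e=2$, summing over $j$ gives (9). If $e=1$, the support of $Y$ lies on a line. That line misses the origin, because the contrast is nondegenerate. So only one $j$ contributes to $\Gamma(z)$, and (9) follows again.

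By symmetry assume $k\ge l$. Since $Z_{j+1}-Z_j$ is independent of $Z_j$, the sum in the lemma equals
$$\mathbb E\sum_{z_r\le k,\ z_q\le l}\Gamma(z)\,\beta(k-z_r-Y_r)\,\beta(l-z_q-Y_q).$$
For $z_r\ge k/2$, use (9) and apply the first bound in (8) twice. These terms contribute at most
$$C(1+k)^{-1/2}\,\mathbb E[(1+Y_r)(1+Y_q)].$$
For $z_r<k/2$, the first $\beta$ factor is at most $C(1+Y_r)/(1+k)$, and $\sum_{z_r}\Gamma(z)=u_q(z_q)\le C$. These terms contribute at most $C(1+k)^{-1}\mathbb E[(1+Y_r)(1+Y_q)]$.

Finally, both weights equal $2$ on a cycle containing both passages. ∎

**Proof of Theorem 4.** Let $\Lambda^r_j=\mathcal L(\mathbf V_r\mid\mathcal G_j)$. We claim that
$$\delta^r_j\le2\sum_{k\in A_r}\omega_{r,k}(j).$$
If no level of $A_r$ is at least $Z_{j,r}$, then $\delta^r_j=0$. Otherwise let $k$ be the least such level. If $Z_{j+1,r}>k$, then $\omega_{r,k}(j)=2$ and the claim is trivial.

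In the remaining case, the marks below $k$ are known at both times. By the Markov property in the level, the two conditional laws of the other marks are within $\beta(k-Z_{j,r})$ and $\beta(k-Z_{j+1,r})$ of the same stationary law. Monotonicity of $\beta$ proves the claim.

Lemma 5.2 now gives
$$\sum_{j\ge0}\sum_{r<q}\mathbb E[\delta^r_j\delta^q_j]\le CK^2b^{-1/2}.\tag{10}$$
Almost surely, $\bigotimes_r\Lambda^r_j$ is eventually the point mass at $\mathbf V$. Also $\|\Lambda_0^r-\mathcal L(\mathbf U_r)\|\le\beta(b)\le C/b$. Lemma 4.1 gives the upper bound.

For sharpness, take $d=2$ and let the states be i.i.d. uniform on $[0,1]$. Let $X_{n,1}=1$, and let the $X_{n,2}$ be i.i.d. uniform on $\{1,2\}$, independent of the states. Take
$$A_1=\{b,\dots,b+K-1\},\qquad A_2=\{\lfloor3b/2\rfloor+jK:1\le j\le K\}.$$
The event $0<S_{b,2}-\lfloor3b/2\rfloor\le K^2$ has probability at least $c\min(1,K^2b^{-1/2})$. On it, one of the edges $b+1,\dots,b+K$ crosses a level of $A_2$. Then $\mathbf V_1$ and $\mathbf V_2$ contain a common arrival state. For $\mathbf U$ this has probability zero. ∎

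## 6. Proof of Theorem 5

Put $n=\lfloor t/\ell\rfloor$, so that $t\mu=nm+O(1)$. Let $\theta(k)=\min\{j:Z_j\not\le k\}$ be the exit cycle of a horizon $k$.

The exponent $1/4$ arises as in the Bahadur–Kiefer phenomenon [K]: exit times vary over $\sqrt n$ cycles, during which the contrasts move by $n^{1/4}$. The next lemma makes this precise using only second moments.

**Lemma 6.1.** Fix $B'$. Uniformly over horizons $k,k'$ within $B'\sqrt n$ of $nm$,
$$\mathbb P\big(w(k-Z_{\theta(k')})\ne w(k-Z_n)\big)\le Cn^{-1/4}.$$

*Proof.* We may take $n$ large. Write $\theta=\theta(k')$. For $r\ne q$ consider the centered, nondegenerate random walk
$$D_j=(k_r-Z_{j,r})/\mu_r-(k_q-Z_{j,q})/\mu_q .$$
If the two values of $w$ differ, then $D_\theta\le0\le D_n$ for some pair, so $|D_n|\le|D_\theta-D_n|$. Fix the pair.

Let $L_0=\lceil C_0\sqrt n\rceil$, with $C_0$ large. For $L=2^iL_0\le n/4$ put
$$R_L=\max_{|j-n|\le2L}|D_j-D_n|.$$
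Doob's inequality gives $\mathbb ER_L^2\le CL$. Put $p=\lfloor n/4\rfloor$. Then $R_L$ does not involve the first $2p$ increments.

Write $\bar Z_j=Z_j-jm$. If $|\theta-n|>L$, then $Z_{n+L}\le k'$ or $Z_{n-L}\not\le k'$. By the choice of $C_0$, this implies $\max_\pm|\bar Z_{n\pm L}|\ge2cL$ for a fixed $c>0$. So one of the events
$$F_1=\{|\bar Z_p|\ge cL\},\qquad F_2=\Big\{\max_\pm|\bar Z_{n\pm L}-\bar Z_p|\ge cL\Big\}$$
occurs. Each has probability at most $Cn/L^2$.

The pair $(F_1,R_L)$ does not involve increments $p+1,\dots,2p$, and $(F_2,R_L)$ does not involve increments $1,\dots,p$. Condition on all increments outside the unused block. The Kolmogorov–Rogozin and Cauchy–Schwarz inequalities give
$$\mathbb P(F_i,\ |D_n|\le R_L)\le Cn^{-1/2}\,\mathbb E[(1+R_L)\mathbf 1_{F_i}]\le CL^{-1/2}.$$
This bounds the contribution of $L<|\theta-n|\le2L$, and its sum over the dyadic values of $L$ is $O(n^{-1/4})$.

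The contribution of $|\theta-n|\le L_0$ is at most $\mathbb P(|D_n|\le R_{L_0})\le C\sqrt{L_0/n}$, by the same conditioning. Finally, the largest dyadic $L$ exceeds $n/8$, and for it $\mathbb P(|\theta-n|>L)\le C/n$. ∎

The contrasts of $G$ have bounded densities. Hence, uniformly in $y\in\mathbb R^d$ and $s>0$,
$$\mathbb P\big(w(y+z-\sqrt t\,G)\ne w(y-\sqrt t\,G)\text{ for some }|z|\le s\big)\le Cs/\sqrt t .\tag{11}$$

### 6.1 Upper bound

We may assume $K\le t^{1/4}$. Let $k_r^-=\lfloor t\mu_r-(B+1)\sqrt t\rfloor$ and $\sigma=\theta(k^-)$. Define
$$\mathbf W^\sigma=(w(k^a-Z_\sigma))_{a\le K},\qquad\mathbf W^n=(w(k^a-Z_n))_{a\le K}.$$

**Step 1: the selectors are predictable.** If only one coordinate is crossed in the exit cycle of $k^a$, then $W(k^a)=w(k^a-Z_{\theta(k^a)})$. Lemmas 5.2 and 6.1 therefore give
$$\mathbb P(\mathbf W\ne\mathbf W^n)+\mathbb P(\mathbf W^\sigma\ne\mathbf W^n)\le CKt^{-1/4}.\tag{12}$$

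**Step 2: the marks decouple from the prediction.** Let $O_r$ be the overshoot of the walk $Z_{j,r}$ over $k_r^-$. Since $u_r$ is bounded,
$$\mathbb EO_r\le C\sum_{i\ge0}\mathbb E(Y_r-i)^+\le C.$$
Also $\min A_r-Z_{\sigma,r}\ge\lfloor\sqrt t\rfloor-O_r$. For $\Lambda^r_j=\mathcal L(\mathbf V_r\mid\mathcal G_j)$, (8) gives
$$\mathbb E\|\Lambda^r_\sigma-\mathcal L(\mathbf U_r)\|\le\mathbb E\beta(\lfloor\sqrt t\rfloor-O_r)\le Ct^{-1/2}.$$
Apply Lemma 4.1 in the filtration $(\mathcal G_{\sigma+j})_j$, with the point mass at $\mathbf W^\sigma$ as a constant zeroth factor. By (10),
$$d_{TV}\big((\mathbf W^\sigma,\mathbf V),(\mathbf W^\sigma,\mathbf U)\big)\le CK^2t^{-1/2}.\tag{13}$$

**Step 3: Gaussian approximation.** Let $\Upsilon$ be independent and uniform on a fundamental cell of $\mathbb L$. By (7) and Scheffé's lemma,
$$\eta_t:=d_{TV}(Z_n+\Upsilon-nm,\ \sqrt t\,G)\to0 .$$
With third moments, the densities of these two vectors, after division by $\sqrt n$, differ uniformly by $O(n^{-1/2})$. Integrate over the ball of radius $\log n$ and bound the Gaussian mass outside it. This gives $\eta_t=O(t^{-1/2}\log^dt)$.

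In either case we can couple so that $|Z_n-nm-\sqrt t\,G|\le C$ outside an event of probability $\eta_t$. By (11),
$$d_{TV}(\mathbf W^n,\mathbf W^*)\le\eta_t+CKt^{-1/2}.\tag{14}$$
The exception in (2) has probability at most $CK^2t^{-1/2}$, by Lemma 5.2. Since $K^2t^{-1/2}\le Kt^{-1/4}$, (12)–(14) give
$$\Delta(t,K)\le CKt^{-1/4}+\eta_t,$$
uniformly over starting points in $\mathfrak a$.

**Step 4: general initial law.** Condition on $\mathcal G_0$. On $\{|Z_0|\le t^{1/4}\}$, apply the preceding bound to the horizons $k^a-Z_0$, with $B+1$ in place of $B$. This shift does not change the law of $\mathbf U$. By (11), it changes the Gaussian selectors with probability at most $CK|Z_0|t^{-1/2}\le C|Z_0|t^{-1/4}$. The upper bound therefore holds with
$$\varepsilon_t=\eta_t+C\,\mathbb E\min(1,|Z_0|t^{-1/4}).$$
This tends to zero. It is $O(t^{-1/4})$ when $\mathbb E|Y|^3+\mathbb E|Z_0|<\infty$.

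### 6.2 Lower bound

The initial law is now arbitrary. Fix a small $\epsilon>0$, and then $\eta>0$ sufficiently small relative to $\epsilon$. Put
$$s=\lceil n^{1/4}\rceil,\qquad K'=\min(\lfloor K/2\rfloor,\lfloor\eta n^{1/4}\rfloor).$$
With $\mathbf e_r$ the coordinate vectors, define for $1\le i\le K'$
$$k^i=\Big\lfloor nm+\epsilon\sqrt n\sum_{r\ge3}m_r\mathbf e_r\Big\rfloor+is\,\mathbf e_1,\qquad\tilde k^i=k^i+\lfloor\epsilon\sqrt n\,m\rfloor .$$
For small $\epsilon$ and large $t$, these horizons lie within $B\sqrt t$ of $t\mu$. Repeat horizons if necessary to obtain exactly $K$.

Let $\mathcal E$ be the event that $k^i$ and $\tilde k^i$ have different selectors for some $i$. The vector $\tilde k^i-k^i$ is within $O(1)$ of $\mathbb R\mu$. By (11), $\mathcal E$ has probability at most $CK'n^{-1/2}$ in the Gaussian model. We show that its true probability is at least $cK'n^{-1/4}$.

Put $\chi(y)=y_1/m_1-y_2/m_2$ and $n_0=n-\lceil\sqrt n\rceil$, and consider
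$$F=\big\{|Z_{n_0}-n_0m|\le\eta\sqrt n,\quad0\le\chi(Z_{n_0})\le K's/m_1\big\}.$$
Condition on a fixed value of $Z_0$ having positive probability. The functional $\chi$ is nonzero on $\mathbb L$, $\chi(m)=0$, and $n^{1/4}\le K's\le2\eta\sqrt n$. So the region defining $F$ contains at least $cK's\,n^{(e-1)/2}$ points of the coset carrying $Z_{n_0}$. By (7), each has probability at least $cn^{-e/2}$. Thus
$$\mathbb P(F)\ge cK'n^{-1/4}.\tag{15}$$

On $F$, choose $i$ so that $y=k^i-Z_{n_0}$ satisfies $|\chi(y)|\le Cn^{1/4}$. This is possible because $\chi(k^i)=is/m_1+O(1)$. Put $\tilde y=\tilde k^i-Z_{n_0}$. We have
$$\frac{y_r}{m_r\sqrt n}=1+O(\eta)\quad(r=1,2),\qquad\frac{y_r}{m_r\sqrt n}=1+\epsilon+O(\eta)\quad(r\ge3).$$
In particular, neither rectangle has been left by cycle $n_0$. Restart the process there, and let $Z'$ and $\theta'$ be its cycle walk and exit cycles. We claim that the selectors at $y$ and $\tilde y$ differ with probability bounded away from zero, uniformly over such $y$ and large $n$.

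By compactness, it suffices to consider sequences along which $y_1/(m_1\sqrt n)\to u>0$ and $n^{-1/4}\chi(y)\to x$. The law of large numbers gives
$$\theta'(y)/\sqrt n\to u,\qquad\theta'(\tilde y)/\sqrt n\to u+\epsilon$$
in probability. It also shows that, with probability tending to one, no coordinate $r\ge3$ is crossed in either exit cycle. By Lemma 5.2, the probability that coordinates $1$ and $2$ are both crossed in one of these cycles tends to zero.

Outside these events, the signs of $\chi(y-Z'_{\theta'(y)})$ and $\chi(\tilde y-Z'_{\theta'(\tilde y)})$ identify the two selectors. Donsker's theorem on the time scale $\sqrt n$ gives
$$n^{-1/4}\big(\chi(y-Z'_{\theta'(y)}),\ \chi(\tilde y-Z'_{\theta'(\tilde y)})\big)\Rightarrow(x-\mathsf B_u,\ x-\mathsf B_{u+\epsilon}),$$
where $\mathsf B$ is a Brownian motion with variance $\operatorname{Var}\chi(Y)>0$ per unit time. The two limiting coordinates have opposite signs with positive probability. This proves the claim.

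With (15), it follows that $\mathbb P(\mathcal E)\ge cK'n^{-1/4}$. For large $t$,
$$\Delta(t,K)\ge cK'n^{-1/4}-CK'n^{-1/2}\ge c'\min(1,Kt^{-1/4}).$$
This completes the proof of Theorem 5. ∎

## References

[B] R. C. Bradley, On the dissipation of partial sums from a stationary strongly mixing sequence, *Stochastic Process. Appl.* 54 (1994), 281–290.

[BR] R. N. Bhattacharya and R. Ranga Rao, *Normal Approximation and Asymptotic Expansions*, Wiley, 1976.

[EFP] P. Erdős, W. Feller and H. Pollard, A property of power series with positive coefficients, *Bull. Amer. Math. Soc.* 55 (1949), 201–204.

[FL] C.-D. Fuh and T. L. Lai, Asymptotic expansions in multidimensional Markov renewal theory and first passage times for Markov random walks, *Adv. Appl. Probab.* 33 (2001), 652–673.

[JK] R. Jacobovic and O. Kella, Asymptotic independence of regenerative processes with dependent cycles, arXiv:1711.07664.

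[K] J. Kiefer, On Bahadur's representation of sample quantiles, *Ann. Math. Statist.* 38 (1967), 1323–1342.

[KT] L. Kordalis and S. Trevezas, Multi-time Markov renewal chains and stratified renewal theorems, arXiv:2607.07283 (2026).

[P] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.

[S] K. Schmidt, *Cocycles on Ergodic Transformation Groups*, Macmillan India, 1977.
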